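# An elementary proof of Slavnov's formulas for the correlation functions of attractive one-dimensional bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slavnov used the algebraic Bethe ansatz to obtain closed formulas for the ground-state field and density correlations of the attractive Lieb–Liniger gas on a large ring. We give a short, self-contained proof. On the line, both correlations are determined by the sum of the entries of the exponential of a bidiagonal matrix, and one commutator evaluates that sum. A positivity argument transfers the result to the exact ground state on the ring, with an explicit exponentially small error.

## 1. The result

Consider $N$ bosons on the ring $\mathbb T=\mathbb R/L\mathbb Z$, with Hamiltonian
$$
H=-\sum_{j=1}^N\partial_j^2-2\varkappa\sum_{i<j}\delta(z_i-z_j),\qquad \varkappa>0 .
$$
Its ground state $\Phi$ is positive and translation invariant; we construct it for large $\varkappa L$ in Section 4. With $j=\Psi^\dagger\Psi$ and $0<x<L$, the field and density correlations are
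$$
\begin{aligned}
G_1(x)=\langle\Psi^\dagger(x)\Psi(0)\rangle&=\frac{N}{\|\Phi\|^2}\int_{\mathbb T^{N-1}}\Phi(x,y)\,\Phi(0,y)\,dy,\\
G_2(x)=\langle j(x)j(0)\rangle&=\frac{N(N-1)}{\|\Phi\|^2}\int_{\mathbb T^{N-2}}\Phi(x,0,y)^2\,dy .
\end{aligned}\tag{1}
$$
Define
$$
S_M(x)=\sum_{n=0}^M\Big(1+\frac x2(M-2n)^2\Big)e^{-xn(M-n)} .
$$

**Theorem.** *Fix $N\ge2$. There are constants $C,L_0$, depending only on $N$, such that for $\varkappa L\ge L_0$ and $0<x<L$,*
$$
\begin{aligned}
G_1(x)&=\frac1L\Big(e^{-(N-1)\varkappa x/2}\,S_{N-1}(\varkappa x)+\mathcal E_1\Big),\\
G_2(x)&=\frac{\varkappa}{L}\Big(S_N''(\varkappa x)+\mathcal E_2\Big),
\end{aligned}
$$
*where*
$$
|\mathcal E_1|+|\mathcal E_2|\le C\,(\varkappa L)^{N-1}e^{-(N-1)\varkappa(L-x)/4}.
$$

Put $\ell=n+1$ in $S_{N-1}$, and note that the terms $n=0,N$ of $S_N$ are affine in $x$. The theorem then gives the two main results of Slavnov [1]:
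$$
G_1(x)=\frac{e^{-\varkappa x(N-1)/2}}{L}\sum_{\ell=1}^{N}e^{-\varkappa x(\ell-1)(N-\ell)}\Big(1+\frac{\varkappa x}2(N-2\ell+1)^2\Big)+O\big((\varkappa L)^{-\infty}\big),
$$
$$
G_2(x)=\frac1{\varkappa L}\,\frac{\partial^2}{\partial x^2}\sum_{\ell=1}^{N-1}e^{-\varkappa x\ell(N-\ell)}\Big(1+\frac{\varkappa x}2(N-2\ell)^2\Big)+O\big((\varkappa L)^{-\infty}\big).
$$
The errors, measured in the natural units $1/L$ and $\varkappa/L$, are uniform on $0<x\le cL$ for every $c<1$. This covers both regimes of [1], large volume and strong coupling. The formulas cannot remain accurate up to $x=L$, because $G_i(x)=G_i(L-x)$. By the same symmetry, the range $x\le L/2$ determines the correlations on the whole ring. For $N\le1$ the formulas are trivially exact.

### Previous work

The ground state on the line is due to McGuire [2]. Calogero and Degasperis [3] computed its density at fixed centre of mass. Calabrese and Caux [4] studied dynamical correlations through form factor expansions.

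Direct integration of McGuire's state has also been applied to two-point functions. Castin [5] expressed the Fourier transform of the pair distribution as a double sum of ratios of Gamma functions. Ayet and Brand [6] split the integral for the one-body density matrix into left, middle and right factors. They evaluated the outer factors in closed form and the middle one by a diagrammatic numerical scheme.

The closed formulas above are due to Slavnov [1], who later also treated the emptiness formation probability [7]. I know of no proof of them other than the one in [1]. That proof uses the composite model, determinant formulas for scalar products, summation identities over partitions of the Bethe roots, and hypergeometric evaluations of the determinants on strings. It takes the string form of the ground-state roots from the literature.

### What is new

The proof below needs none of those tools, and has three steps.

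1. A commutator identifies $S_M(x)$ as the sum of the entries of $e^{xA_M}$, for an explicit bidiagonal matrix $A_M$ (Section 2).
2. Ordering the particles expresses both correlations on the line through that sum (Section 3).
3. Each term of the Bethe wave function on the ring is a weighted geometric mean of Bethe amplitudes. This gives the explicit error bound (Sections 4 and 5).

The first two steps derive the formulas. The third justifies the finite-volume error without assuming a string hypothesis. Beyond calculus and linear algebra, the only theorem used is Brouwer's fixed point theorem.

Several ingredients are standard. Integration over ordered configurations appears in [5, 6], transfer matrices along the line are familiar from continuous matrix product states [8], and the coordinate Bethe wave function is that of Lieb and Liniger [9]. The parameter $\theta$ in Section 2 plays a role similar to the twist in [1].

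**Conventions.** By rescaling lengths we may set $\varkappa=1$. Put
$$
\lambda_n=n(N-n),\qquad \gamma=\frac{N-1}2 .
$$
Then $\lambda_0=\lambda_N=0$, and $\lambda_n\ge2\gamma$ for $0<n<N$. Constants $C$ and implied constants depend only on $N$.

## 2. A matrix identity

Let $A=A_M$ be the upper bidiagonal matrix, indexed by $0,\dots,M$, with
$$
A_{nn}=-n(M-n),\qquad A_{n-1,n}=r_n:=n(M+1-n).
$$
Let $\mathbf 1$ be the column vector of ones.

**Lemma 1.** $\ \mathbf 1^{T}e^{xA}\mathbf 1=S_M(x)$.

*Proof.* Let $B$ be the matrix $A$ with its diagonal replaced by
$$
h_n=-n(M-n)+\theta\,(n-M/2).
$$
Let $X$ be the strictly lower triangular matrix with $X_{ba}=1/(b-a)$ for $b>a$. Since $r_0=r_{M+1}=0$, we have for all $a\le b$
$$
(BX-XB)_{ba}=(h_b-h_a)X_{ba}+\frac{r_{b+1}-r_a}{b+1-a}.
$$
The fraction equals $M-a-b$. The first term equals $\theta-(M-a-b)$ if $a<b$, and vanishes if $a=b$. So the entry is $\theta$ for $a<b$, and $M-2a$ for $a=b$.

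The matrix $e^{xB}$ is upper triangular and commutes with $B$. Therefore
$$
0=\operatorname{tr}\big(e^{xB}(BX-XB)\big)=\theta\sum_{a<b}(e^{xB})_{ab}+\sum_a(M-2a)e^{xh_a}.
$$
Differentiating in $\theta$ at $\theta=0$ gives
$$
\sum_{a<b}(e^{xA})_{ab}=\frac x2\sum_a(M-2a)^2e^{-xa(M-a)} .
$$
Now add the diagonal entries $(e^{xA})_{aa}=e^{-xa(M-a)}$. ∎

We also need the usual integral form of these entries. Solving $\frac{d}{dx}e^{xA}=e^{xA}A$ column by column gives, for $a\le b$,
$$
(e^{xA_M})_{ab}=r_{a+1}\cdots r_b\;J^M_{ab}(x),\tag{2}
$$
where
$$
J^M_{ab}(x)=\int_{0<t_{a+1}<\dots<t_b<x}\exp\Big(-\sum_{n=a}^b n(M-n)(t_{n+1}-t_n)\Big)\,dt_{a+1}\cdots dt_b .
$$
Here $t_a=0$ and $t_{b+1}=x$. For $a=b$ there is no integration.

## 3. The correlations on the line

McGuire's bound state is
$$
\psi(z)=\exp\Big(-\frac12\sum_{i<j}|z_i-z_j|\Big).
$$
If $n$ particles lie to the left of a point, then exactly $\lambda_n$ pairs straddle that point. So for $z_1\le\dots\le z_N$, with gaps $g_n=z_{n+1}-z_n$,
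$$
\psi(z)=\exp\Big(-\frac12\sum_{n=1}^{N-1}\lambda_ng_n\Big)\le e^{-\gamma(z_N-z_1)} .\tag{3}
$$
Integrating over the gaps in each of the $N!$ orderings gives
$$
Z:=\int_{\mathbb R^{N-1}}\psi(0,y)^2\,dy=\frac{N!}{\lambda_1\cdots\lambda_{N-1}} .\tag{4}
$$

**Lemma 2.** *For $x>0$,*
$$
\frac NZ\int_{\mathbb R^{N-1}}\psi(x,y)\,\psi(0,y)\,dy=e^{-\gamma x}S_{N-1}(x),\tag{5}
$$
$$
\frac{N(N-1)}Z\int_{\mathbb R^{N-2}}\psi(x,0,y)^2\,dy=S_N''(x).\tag{6}
$$

*Proof of (5).* Order the $y_j$, which gives a factor $(N-1)!$. Suppose that $a$ of them lie to the left of $0$ and $b$ to the left of $x$, where $0\le a\le b\le N-1$.

The points $0,x,y_1,\dots,y_{N-1}$ cut the line into intervals. By (3), an interval of length $g$ with $n$ of the $y_j$ to its left contributes a factor $e^{-\mu g}$ to the integrand, where
$$
\mu=\begin{cases}
\lambda_n&\text{to the left of }0,\\
\tfrac12(\lambda_n+\lambda_{n+1})=\gamma+n(N-1-n)&\text{between $0$ and }x,\\
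\lambda_{n+1}&\text{to the right of }x .
\end{cases}
$$
The integrals over the three regions are, respectively,
$$
(\lambda_1\cdots\lambda_a)^{-1},\qquad e^{-\gamma x}J^{N-1}_{ab}(x),\qquad(\lambda_{b+1}\cdots\lambda_{N-1})^{-1}.
$$
By (4), the left side of (5) is therefore
$$
e^{-\gamma x}\sum_{0\le a\le b\le N-1}\lambda_{a+1}\cdots\lambda_b\;J^{N-1}_{ab}(x).
$$
For $M=N-1$ we have $r_n=\lambda_n$. So the sum equals $S_{N-1}(x)$, by (2) and Lemma 1.

*Proof of (6).* Order the $y_j$, which gives a factor $(N-2)!$. Suppose that $a-1$ of them lie to the left of $0$ and $b-1$ to the left of $x$, where $1\le a\le b\le N-1$. The integrand is $\exp(-\sum_n\lambda_ng_n)$, and the gaps between $0$ and $x$ are $g_a,\dots,g_b$. The three regions now give
$$
(\lambda_1\cdots\lambda_{a-1})^{-1},\qquad J^N_{ab}(x),\qquad(\lambda_{b+1}\cdots\lambda_{N-1})^{-1}.
$$
For $M=N$ we have $\lambda_a\cdots\lambda_b=a\,r_{a+1}\cdots r_b\,(N-b)$. So by (4) and (2), with $A=A_N$, the left side of (6) is
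$$
\sum_{1\le a\le b\le N-1}\lambda_a\cdots\lambda_b\;J^N_{ab}(x)=\sum_{a,b=0}^N a\,(e^{xA})_{ab}\,(N-b).
$$
Column $a$ of $A$ sums to $r_a-\lambda_a=a$, and row $b$ sums to $r_{b+1}-\lambda_b=N-b$. The last expression is thus $\mathbf 1^TA\,e^{xA}A\mathbf 1$, which is $S_N''(x)$ by Lemma 1. ∎

## 4. The ground state on the ring

List the particles in cyclic order, so that $z$ lies in
$$
W=\{z_1\le\dots\le z_N\le z_1+L\}.
$$
In addition to $g_1,\dots,g_{N-1}$ there is now a closing gap $g_N=z_1+L-z_N$. A function on $W$ defines a symmetric function on $\mathbb T^N$ precisely when it is invariant under
$$
\tau z=(z_2,\dots,z_N,z_1+L).
$$
For such a function, the equation $H\Phi=E\Phi$ means that $-\Delta\Phi=E\Phi$ inside $W$ and that the contact conditions hold:
$$
(\partial_{j+1}-\partial_j+1)\Phi=0\quad\text{on }z_j=z_{j+1},\qquad 1\le j<N.\tag{7}
$$

**Lemma 3.** *For $L\ge L_0$ the ground state is unique, positive and translation invariant. It can be normalized so that*
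$$
|\Phi(z)-\psi(z)|\le Ce^{-\gamma d}
$$
*whenever $0\le d\le L$, $z\in W$ and $g_1,\dots,g_{N-1}\le L-d$.*

*Proof.* Put $s(u)=(u-1)/(u+1)$. Then $s(-u)=1/s(u)$, and $0<s(u)<1$ for $u>1$.

**Step 1: the roots.** For $\delta\in[0,1]^{N-1}$, define $k=(k_1,\dots,k_N)$ by $k_{m+1}-k_m=1+\delta_m$ and $\sum_jk_j=0$. Put
$$
K_m=\sum_{j>m}k_j=\frac1N\sum_{i\le m<j}(k_j-k_i).
$$
Since $\sum_{i\le m<j}(j-i)=N\lambda_m/2$, we have
$$
\frac{\lambda_m}2\le K_m\le\Big(1+\max_i\delta_i\Big)\frac{\lambda_m}2 .\tag{8}
$$
We choose $\delta$ to solve
$$
e^{-LK_m}=\prod_{i\le m<j}s(k_j-k_i),\qquad 0<m<N.\tag{9}
$$
The factor with $(i,j)=(m,m+1)$ is $\delta_m/(2+\delta_m)$. Each of the other factors lies in $[\frac13,1]$; call their product $R_m$. Then (9) reads
$$
\delta_m=(2+\delta_m)\,e^{-LK_m}/R_m .
$$
The right side is continuous in $\delta$. By (8) it lies in $(0,\varepsilon]$, where $\varepsilon=3^{N^2}e^{-\gamma L}$. Choose $L_0\ge1$ so that $\varepsilon\le1$ for $L\ge L_0$. Brouwer's theorem says that a continuous map of a cube to itself has a fixed point. So there is a solution with $0<\delta_m\le\varepsilon$ for all $m$.

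Equation (9) also holds trivially for $m=0$ and $m=N$. Dividing consecutive equations gives the Bethe equations
$$
e^{-Lk_j}=\prod_{i\ne j}s(k_j-k_i),\qquad 1\le j\le N.\tag{10}
$$

**Step 2: the wave function.** For each rearrangement $p=(p_1,\dots,p_N)$ of $k$, put
$$
\alpha(p)=\prod_{i<j,\ p_i>p_j}s(p_i-p_j),\qquad T_p(z)=\alpha(p)\,e^{-p\cdot z}.
$$
Define $\Phi=\sum_pT_p$ on $W$. Each $T_p$ is positive and translation invariant, and satisfies $-\Delta T_p=ET_p$ with $E=-\sum_jk_j^2$.

Exchanging $p_j$ and $p_{j+1}$ multiplies $\alpha(p)$ by $s(u)$, where $u=p_{j+1}-p_j$. Since $(1-u)+s(u)(1+u)=0$, the terms in (7) cancel in pairs.

Let $\sigma p=(p_N,p_1,\dots,p_{N-1})$. Moving $p_N$ to the front by successive exchanges and using (10) gives $\alpha(\sigma p)=e^{-Lp_N}\alpha(p)$. Equivalently,
$$
T_p(\tau z)=T_{\sigma p}(z).\tag{11}
$$
So $\Phi$ is $\tau$-invariant, and is a positive eigenfunction of $H$. Integration by parts gives the standard identity
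$$
\langle f,(H-E)f\rangle=\int_{\mathbb T^N}\Phi^2\,|\nabla(f/\Phi)|^2
$$
for $f$ in the form domain. Hence $\Phi$ is the unique ground state.

**Step 3: the estimate.** The leading term is $T_k=\exp(-\sum_{m<N}K_mg_m)$. By (3) and (8), $\psi^{1+\varepsilon}\le T_k\le\psi\le1$. Therefore
$$
0\le\psi-T_k\le\varepsilon\,\psi\log(1/\psi)\le\varepsilon\le Ce^{-\gamma d}.
$$

For the other terms, let $v_m=\tau^{N-m}(0)=(0,\dots,0,L,\dots,L)$, with $m$ zeros. Up to a common translation of all particles, $z\in W$ is the convex combination $\sum_{m=1}^N(g_m/L)\,v_m$. Since $\log T_p$ is affine, (11) gives
$$
T_p(z)=\prod_{m=1}^NT_p(v_m)^{g_m/L}=\prod_{m=1}^N\alpha(\sigma^{N-m}p)^{g_m/L}.\tag{12}
$$
We have $\alpha(k)=1$. Every other rearrangement reverses some pair $k_m,k_{m+1}$, so its amplitude is at most $s(1+\delta_m)\le\varepsilon$.

Let $p\ne k$. At most one of the rotations $\sigma^{N-m}p$ equals $k$. If one does, then $m\ne N$, so its exponent in (12) is at most $1-d/L$. Amplitudes bounded by $\varepsilon$ therefore carry a total exponent of at least $d/L$, and
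$$
T_p(z)\le\varepsilon^{d/L}\le Ce^{-\gamma d}.
$$
Summing over $p$ completes the proof. ∎

## 5. Proof of the theorem

By translation invariance, $\|\Phi\|^2=L\int_{\mathbb T^{N-1}}\Phi(0,y)^2\,dy$. We compare this integral and the two integrals in (1) with their counterparts in (4)–(6).

Put $d=(L-x)/2$ and represent the ring by the interval $I=[-d,\,x+d]$, which has length $L$. Both $0$ and $x$ are at distance at least $d$ from each end of $I$.

*Replace $\Phi$ by $\psi$.* Every configuration in the three integrals lies in $I$ and has a particle at $0$ or at $x$. Once sorted, it lies in $W$. Each of its gaps $g_1,\dots,g_{N-1}$ lies on one side of that particle, so is at most $L-d$. By Lemma 3 and $\psi\le1$, the replacement changes each integral by $O(L^{N-1}e^{-\gamma d})$.

*Replace $I$ by $\mathbb R$.* Each integrand is now a product of two factors $\psi$, the second of which has a particle at $0$. If some $y_j\notin I$, then the first factor is at most $e^{-\gamma d}$ by (3). The second is always at most $\exp(-\frac12\sum_j|y_j|)$, which is integrable. So this replacement costs $O(e^{-\gamma d})$. The same bound on the second factor shows that the integrals on the line are $O(1)$, uniformly in $x$.

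The norm does not depend on $x$, so for it we may apply the argument with $x=0$. This gives
$$
\|\Phi\|^2/L=Z+O\big(L^{N-1}e^{-\gamma L/2}\big),
$$
which is at least $Z/2$ once $L_0$ is large enough. Dividing in (1) and using Lemma 2, we obtain
$$
\begin{aligned}
L\,G_1(x)&=e^{-\gamma x}S_{N-1}(x)+O\big(L^{N-1}e^{-\gamma d}\big),\\
L\,G_2(x)&=S_N''(x)+O\big(L^{N-1}e^{-\gamma d}\big).
\end{aligned}
$$
Since $\gamma d=(N-1)(L-x)/4$, restoring $\varkappa$ gives the theorem. ∎
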